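\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[textwidth=430pt,textheight=630pt]{geometry}
\numberwithin{equation}{section}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\begin{center}
{\LARGE\sc Exact superstring spectrum in the Penrose limits of the T-duals of the MNa solution}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We solve the type IIA superstring on the pp waves at the tip of the T-dual of the Maldacena-Nastase (MNa) solution, of its supersymmetric generalization and of its softly broken version. We obtain all eight bosonic and eight fermionic frequencies, for every mode number and every momentum along the dual circle. This corrects and extends the known bosonic zero mode spectrum. For MNa, the linearly stable waves are exactly those whose momentum lies in the first Brillouin zone of the dual circular quiver. We also solve the string on the time dependent pp waves of the non-Abelian T-dual. The mode functions are elementary, the asymptotic frequencies equal the Abelian ones, and no stable string modes are created.
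\end{abstract}

\tableofcontents

\section{Introduction}

The Penrose limit isolates a sector of large charge in a gauge/gravity pair, in which the string can be quantized exactly \cite{BMN}. For confining theories this sector consists of heavy hadrons, the annulons of \cite{GPSS}. In 2+1 dimensions the standard example is the MNa solution \cite{CV,MNa}, for 5-branes wrapped on $S^3$. Its annulons, and those of its softly broken version, were studied in \cite{Bertoldi}. The solution is the $g_0=1$ member of a supersymmetric family \cite{CMR}.

The same limit can be used to probe T-duality. This was done for the Abelian and non-Abelian T-duals of $AdS_5\times S^5$ in \cite{INNSZ}. Barbosa and Nastase \cite{BN} then considered the Abelian T-dual \cite{AN} of MNa. They gave the NS-NS fields of a pp wave for $g_0=1$ and compared its bosonic masses with operators in a circular quiver. They did not solve the coupled equations for nonzero mode number, or include the RR fields and fermions. Their comparison also required a special value of the momentum $J_1$ along the dual circle, whose meaning in field theory was left open.

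In this paper we solve the full string problem, with the following results.
\begin{itemize}
\item We find the pp wave, with all its fluxes, for any solution of the ansatz of \cite{CMR} that is smooth at the tip, and any tip geodesic describing a massive state. The result is (\ref{wave}). It differs from the wave of \cite{BN} already at $g_0=1$, and we explain why.
\item We find all the frequencies: (\ref{wz}), (\ref{wy}), (\ref{wd}) and (\ref{quartic}).
\item We identify $J_1$ with the momentum $m$ around a quiver of $K$ nodes, and show that the MNa wave is linearly stable if and only if $|m|\leq K/2$.
\item We solve the time dependent wave of the non-Abelian T-dual in closed form, in (\ref{NAsol}) and (\ref{NAferm}). This also solves the coupled bosonic system of the non-Abelian T-dual of $AdS_5\times S^5$ \cite{INNSZ}, for which we know of no earlier closed form solution.
\end{itemize}

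Some ingredients are known. Two of the bosonic frequencies, (\ref{wz}), depend only on the round $S^3$ and already appear in \cite{INNSZ}. Our geodesics are T-dual to circular strings of Frolov-Tseytlin type \cite{FT}, which are unstable for integer winding. Such strings were quantized at one loop in the Maldacena-N\'u\~nez background in \cite{BCM}. Their fractionally wound versions were related to twisted spin chains in \cite{Ideguchi}, following \cite{Kruczenski}, and we borrow that construction.

Section 2 writes the background and its T-dual in coordinates regular at the tip. Section 3 takes the Penrose limit and quantizes the string. Section 4 treats the non-Abelian T-dual, section 5 gives the field theory interpretation, and section 6 contains our conclusions. We set $\alpha'=1$.

\section{The MNa solution and its T-dual near the tip}

\subsection{MNa solution and generalizations}

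In the D5-brane frame, the ansatz of \cite{CMR} is
\begin{align}
ds^2&=e^{\Phi}\Big\{dx_{1,2}^2+N\Big[e^{2g}d\rho^2+\frac{e^{2h}}{4}(w_L^i)^2+\frac{e^{2g}}{4}\Big(\tilde w_L^i-\frac{1+w}{2}w_L^i\Big)^2\Big]\Big\},\nonumber\\
F_3&=\frac N4\Big\{w_L^1\wedge w_L^2\wedge w_L^3-\tilde w_L^1\wedge\tilde w_L^2\wedge\tilde w_L^3+d\Big[\frac{1+\gamma}{2}\,w_L^i\wedge\tilde w_L^i\Big]\Big\},\label{ansatz}
\end{align}
with $dw_L^i=-\frac12\epsilon_{ijk}w_L^j\wedge w_L^k$, and likewise for $\tilde w_L^i$. A solution smooth at $\rho=0$ has, up to $O(\rho^4)$,
\begin{equation}
\begin{gathered}
e^{2g}=g_0(1+\kappa\rho^2),\qquad e^{2h}=g_0\rho^2,\qquad \Phi=\Phi_0+\varphi\rho^2,\\
w=1-b\rho^2,\qquad \gamma=1-b'\rho^2 .
\end{gathered}
\end{equation}
We define
\begin{equation}
L^2=e^{\Phi_0}Ng_0,\qquad q=\frac1{g_0},\qquad \zeta=qb',\qquad \beta=1-\frac b2,\qquad a=1+\kappa-b .
\end{equation}
The supersymmetric family has \cite{CMR}
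\begin{equation}
b=1-\frac{2q}3,\qquad \zeta=\frac q3,\qquad \kappa=\frac{(1-q)(9+5q)}{12},\qquad \varphi=\frac{7q^2}{24},\label{bps}
\end{equation}
and MNa is $q=1$. The softly broken MNa solution has $g=0$ and $\gamma=w$, so $q=1$, $\kappa=0$ and $\zeta=b$, with $b$ free. We keep the coefficients general.

The Euler angles degenerate at $\rho=0$, so we use quaternions instead. Imaginary quaternions are identified with 3-vectors, with basis $\bi_j$ and $\bi_1\bi_2=\bi_3$. For unit quaternions $U_1,U_2$, write $U_1^{-1}dU_1=\frac12w_L^j\bi_j$ and $U_2^{-1}dU_2=\frac12\tilde w_L^j\bi_j$. The symmetry group is $SU(2)_1\times SU(2)_2\times SU(2)_D$. The first two factors multiply $U_1$ and $U_2$ on the left, and the third multiplies both on the right. Define
\begin{equation}
U=U_1U_2^{-1},\qquad y=\rho\,U_2\in\mathbb R^4,\qquad e=U^{-1}dU,\qquad \lambda=dU_2U_2^{-1}.
\end{equation}
Then $SU(2)_D$ leaves $U$ fixed and acts irreducibly on $y$. Let $I_j$ denote left multiplication of $y$ by $\bi_j$, and $\langle\,,\rangle$ the Euclidean product. We have
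\begin{equation}
\rho^2\lambda_j=\langle I_jy,dy\rangle,\qquad \Sigma_j\equiv\tfrac12 d\langle I_jy,dy\rangle=dy_0\wedge dy_j+\tfrac12\epsilon_{jkl}\,dy_k\wedge dy_l .
\end{equation}

Conjugation by $U_2$ is a rotation taking $w_L/2$ to $e+\lambda$ and $\tilde w_L/2$ to $\lambda$. We substitute this in (\ref{ansatz}), complete the square in $e$, and rescale $x^\mu$ by $\sqrt{Ng_0}$. This gives
\begin{equation}
ds^2=L^2\big[ds_B^2+G\,|e+\mathcal A|^2\big],\qquad F_3=N\Big\{2e_1\wedge e_2\wedge e_3-d\Big[\frac{1-\gamma}2\,e_j\wedge\lambda_j\Big]\Big\},\label{IIB}
\end{equation}
where, with $Q=e^{2h}+\frac14e^{2g}(1+w)^2$,
\begin{align}
ds_B^2&=e^{\Phi-\Phi_0}\Big[dx_{1,2}^2+\frac{e^{2g}}{g_0}\Big(d\rho^2+\frac{e^{2h}}Q|\lambda|^2\Big)\Big]\simeq(1+\varphi y^2)\,dx_{1,2}^2+dy^2,\nonumber\\
G&=e^{\Phi-\Phi_0}Q/g_0\simeq1+(a+\varphi)y^2,\nonumber\\
\mathcal A_j&=Q^{-1}\big[e^{2h}-\tfrac14e^{2g}(1-w^2)\big]\lambda_j\simeq\beta\langle I_jy,dy\rangle .
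\end{align}
The omitted terms are at least quartic in $(y,dy)$ and do not survive the Penrose limit.

\subsection{Abelian T-dual}

The isometry dualized in \cite{AN,BN} is $U\to e^{\phi_1\bi_3/2}U$, which acts freely. We first divide by its subgroup $\mathbb Z_K$, so $\phi_1\sim\phi_1+4\pi/K$. In the notation of \cite{BN}, $K=2N_1$.

The base of the fibration is described by the unit vector $\bn=U^{-1}\bi_3U$, which obeys $d\bn=2\bn\times e$. The fiber one-form is $\eta=\bn\cdot(e+\mathcal A)=\frac12d\phi_1+\dots$. Write $F_3=F_\perp+F_\parallel\wedge\eta$, where $F_\perp$ and $F_\parallel$ have no leg along the fiber. The T-duality rules give
\begin{equation}
\begin{gathered}
d\tilde s^2=L^2\big[ds_B^2+G\,|(e+\mathcal A)_\perp|^2+G^{-1}d\chi^2\big],\qquad e^{2\tilde\Phi}=\frac{K^2e^{2\Phi}}{L^2G},\\
H=L^2d\eta\wedge d\chi,\qquad F_2=\frac1KF_\parallel,\qquad F_4=\frac{L^2}Kd\chi\wedge F_\perp .
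\end{gathered}\label{IIA}
\end{equation}
Here $\chi\sim\chi+2\pi K/L^2$, and $\perp$ on a vector means the part orthogonal to $\bn$. With these signs, $dF_3=0$ becomes $dF_2=0$ and $dF_4=H\wedge F_2$.

At $y=0$ the space is $\mathbb R^{1,2}\times S^2\times S^1$. In units of $L$, the $S^2$ has radius $1/2$ and area form $\epsilon_2=\frac12\epsilon_{ijk}n_ie_j\wedge e_k$. Using $d(\bn\cdot e)=2\epsilon_2$, the fluxes there are
\begin{equation}
\begin{gathered}
H=2L^2(\epsilon_2+\beta\,\bn\cdot\Sigma)\wedge d\chi,\\
e^{\tilde\Phi}F_2=L(2q\,\epsilon_2+\zeta\,\bn\cdot\Sigma),\qquad e^{\tilde\Phi}F_4=L^3\zeta\,d\chi\wedge(e_\perp)_j\wedge\Sigma_j .
\end{gathered}\label{tipflux}
\end{equation}

\section{Superstrings in the Penrose limit of the Abelian T-dual}

\subsection{Penrose limit}

The tip $y=0$ is the fixed set of $SU(2)_D$, so it is totally geodesic. A null geodesic on it with nonzero internal velocity can be boosted to be at rest in the two field theory directions. It then moves along a great circle of $S^2$ with speed $c=\cos\vartheta\geq0$, and along $S^1$ with velocity $s=\sin\vartheta$.

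Introduce coordinates $\xi,Z,Y$ by
\begin{equation}
R=e^{-\xi\bi_1},\qquad \bn=\cos2Z\;R\,\bi_3R^{-1}-\sin2Z\;\bi_1,\qquad y=RY .
\end{equation}
Shifts of $\xi$ then belong to $SU(2)_2$. At $Z=0$ the vectors $R\,\bi_jR^{-1}$ form a triad $(\bi_1,\bp,\bn)$, with $\bp=\bn\times\bi_1$. There $e_\perp=\bi_1d\xi+\bp\,dZ$ and $\epsilon_2=d\xi\wedge dZ$. Also
\begin{equation}
dy=R(dY-I_1Yd\xi),\qquad \mathcal A_1\simeq\beta\big(\langle I_1Y,dY\rangle-Y^2d\xi\big).
\end{equation}
Using $a+1-2\beta=\kappa$, the terms of (\ref{IIA}) that contribute to the limit are
\begin{align}
\frac{d\tilde s^2}{L^2}\simeq{}&-(1+\varphi Y^2)dt^2+d\vec x^{\,2}+dY^2+dZ^2-b\,d\xi\,\langle I_1Y,dY\rangle\nonumber\\
&+\big[1+(\kappa+\varphi)Y^2-4Z^2\big]d\xi^2+\big[1-(a+\varphi)Y^2\big]d\chi^2 .
\end{align}
We now set
\begin{equation}
t=u+\frac v{L^2},\qquad \xi=cu-\frac{sz_2}L,\qquad \chi=su+\frac{cz_2}L,\qquad Z=\frac{z_1}L,\label{scaling}
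\end{equation}
and replace $Y\to y/L$, $\vec x\to\vec x/L$. We take $L\to\infty$ with $K/L\to\infty$, so that the dual circle decompactifies, keeping the IIA coupling $e^{\Phi_0}K/L$ small. Since $d\xi\wedge d\chi=du\wedge dz_2/L$, the result is
\begin{equation}
\begin{gathered}
ds^2=-2du\,dv+d\vec x^{\,2}+d\vec z^{\,2}+dy^2-2\alpha\,du\,\langle I_1y,dy\rangle-(4c^2z_1^2+\mu^2y^2)du^2,\\
H=du\wedge h_2,\qquad e^{\tilde\Phi}F_2=du\wedge f_1,\qquad e^{\tilde\Phi}F_4=du\wedge f_3,\\
h_2=2dz_1\wedge dz_2+2\delta\,\Sigma_3,\quad f_1=2qc\,dz_1,\quad f_3=\zeta(s\,dz_1\wedge\Sigma_2-dz_2\wedge\Sigma_1),
\end{gathered}\label{wave}
\end{equation}
with constant dilaton and
\begin{equation}
\alpha=\tfrac12bc,\qquad \delta=\beta s,\qquad \mu^2=(a+2\varphi)s^2-\kappa c^2 .
\end{equation}

The only nontrivial field equation is $R_{uu}=\frac12(|h_2|^2+|f_1|^2+|f_3|^2)$. The coordinates $e^{-\alpha uI_1}y$ put the metric in Brinkmann form, with squared mass $\mu^2+\alpha^2$ for $y$. The equation is therefore
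\begin{equation}
4c^2+4(\mu^2+\alpha^2)=2+4\delta^2+2q^2c^2+\zeta^2(1+s^2).\label{einstein}
\end{equation}
Comparing coefficients of $c^2$ and $s^2$, it holds for all $\vartheta$ exactly when
\begin{equation}
4\kappa=2+b^2-2q^2-\zeta^2,\qquad 8\varphi=2q^2+3\zeta^2 .\label{tipeq}
\end{equation}
The Penrose limit of a solution is a solution \cite{Guven}, so every smooth solution obeys (\ref{tipeq}). The values (\ref{bps}), obtained independently from the BPS equations, satisfy both relations for all $q$. This is a first check of (\ref{wave}). From (\ref{tipeq}) we also get
\begin{equation}
\mu^2-\delta^2=\tfrac12(1+\zeta^2)s^2-\kappa c^2 .\label{gap}
\end{equation}

For MNa, $\alpha=c/6$, $\delta=5s/6$ and $\mu^2=5s^2/4$. With $J_1=2s$ and $\tilde J_2=2c$, we recover the coefficients $5J_1^2/16$ and $\tilde J_2^2$ in the potential of \cite{BN}. However, in that paper the first one multiplies only two coordinates, and the $du\,dy$ term is absent. Such a splitting of $\mathbb R^4$ is not possible, since $SU(2)_D$ fixes every point of the geodesic and acts irreducibly on $y$. This symmetry is hidden in the Euler angles used there.

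\subsection{Bosonic oscillators}

We use the light-cone gauge $u=\tau$, with $\sigma\sim\sigma+2\pi p^+$, and take $B=-du\wedge(2z_1dz_2+\delta\langle I_3y,dy\rangle)$. For $X=(\vec x,\vec z,y)$ the Lagrangian is
\begin{equation}
2\pi\mathcal L=\tfrac12(\dot X^2-X'^2)-2c^2z_1^2-2z_1z_2'-\tfrac12\mu^2y^2-\alpha\langle I_1y,\dot y\rangle-\delta\langle I_3y,y'\rangle .
\end{equation}
We look for modes $e^{-i\omega\tau+ik\sigma}$, with $k=n/p^+$. The two fields $\vec x$ have $\omega=|k|$.

The fields $\vec z$ obey
\begin{equation}
\ddot{\vec z}+(k^2+\mathsf M)\vec z=0,\qquad \mathsf M=\begin{pmatrix}4c^2&2ik\\-2ik&0\end{pmatrix}.\label{M}
\end{equation}
The eigenvalues of this Hermitian matrix solve $\nu^2-4c^2\nu-4k^2=0$. As in \cite{INNSZ},
\begin{equation}
\omega_{z,\pm}^2=k^2+\nu_\pm,\qquad \nu_\pm=2c^2\pm2\sqrt{c^4+k^2}.\label{wz}
\end{equation}

The field $y$ obeys $\ddot y-y''+\mu^2y=2\alpha I_1\dot y+2\delta I_3y'$, that is,
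\begin{equation}
(\omega^2-k^2-\mu^2)\,y=2i(\alpha\omega I_1-\delta kI_3)\,y .
\end{equation}
Since $I_1$ and $I_3$ anticommute, the traceless matrix on the right squares to $4(\alpha^2\omega^2+\delta^2k^2)$. The determinant of the system is thus the square of $(\omega^2-k^2-\mu^2)^2-4(\alpha^2\omega^2+\delta^2k^2)$, and
\begin{equation}
\omega_{y,\pm}^2=k^2+\mu^2+2\alpha^2\pm2\sqrt{\alpha^2(\mu^2+\alpha^2)+(\alpha^2+\delta^2)k^2}.\label{wy}
\end{equation}
Each branch is a doublet of $SU(2)_D$.

\subsection{Fermionic oscillators}

The quadratic Green-Schwarz action is built from the pullback of the operator in the gravitino variation \cite{CLPS}. In conventions with $dF=H\wedge F$ \cite{Tomasiello}, the two IIA variations are
\begin{equation}
\big(\nabla_M-\tfrac14\slashed H_M\big)\varepsilon_1+\tfrac1{16}e^{\tilde\Phi}\slashed F\,\Gamma_M\varepsilon_2,\qquad
\big(\nabla_M+\tfrac14\slashed H_M\big)\varepsilon_2+\tfrac1{16}e^{\tilde\Phi}\slashed F^{\rm rev}\Gamma_M\varepsilon_1 .
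\end{equation}
Here $F$ is the sum of the RR forms and their duals, a slash on a $p$-form includes $1/p!$, and ``rev'' reverses the order of the gamma matrices. In the gauge $\Gamma^u\theta_{1,2}=0$ only $M=u$ contributes. The dual forms double the RR term, and $\Gamma^u\Gamma_u\theta=2\theta$. In the frame $dy-\alpha I_1y\,du$, the spin connection contributes $\frac\alpha2\slashed\Sigma_1$. The equations of motion are then
\begin{align}
\big(\partial_\tau+\partial_\sigma+\tfrac\alpha2\slashed\Sigma_1-\tfrac14\slashed h_2\big)\theta_1-\tfrac14(\slashed f_1+\slashed f_3)\theta_2&=0,\nonumber\\
\big(\partial_\tau-\partial_\sigma+\tfrac\alpha2\slashed\Sigma_1+\tfrac14\slashed h_2\big)\theta_2+\tfrac14(\slashed f_1-\slashed f_3)\theta_1&=0,\label{dirac}
\end{align}
where $\theta_{1,2}$ are real $SO(8)$ spinors of opposite chirality.

Let $\gamma^1,\gamma^2$ be the gamma matrices along $z_1,z_2$. The real spinors $\theta_1$ and $\gamma^1\theta_2$ are determined by their projections on $\gamma^{12}=i$, each with four complex components. These split according to their chirality on $\mathbb R^4$. Two components form a doublet of $SU(2)_D$, on which $\slashed\Sigma_j=0$. The other two are singlets, on which $\slashed\Sigma_1\slashed\Sigma_2=-2\slashed\Sigma_3$, so that $\slashed\Sigma_j=2i\sigma_j$ in terms of Pauli matrices.

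For the projection of $\psi=(\theta_1,\,i\gamma^1\theta_2)$, equation (\ref{dirac}) becomes
\begin{equation}
i\dot\psi=\big(\mathcal H-\tfrac12\big)\psi .\label{schr}
\end{equation}
The shift $\frac12$ is the whole effect of the term $2dz_1\wedge dz_2$ in $h_2$. On the singlets,
\begin{equation}
\mathcal H=\begin{pmatrix}k+\alpha\sigma_1-\delta\sigma_3&P\\P^\dagger&-k+\alpha\sigma_1+\delta\sigma_3\end{pmatrix},\qquad P=\tfrac12(qc-\zeta\sigma_1+i\zeta s\,\sigma_2).\label{Hf}
\end{equation}
On the doublets we drop the terms with $\sigma_j$, and find
\begin{equation}
\omega=-\tfrac12\pm\sqrt{k^2+\tfrac14q^2c^2}.\label{wd}
\end{equation}

To diagonalize (\ref{Hf}), let $\tau_j$ be Pauli matrices acting on its blocks. Put $C=\tau_1\sigma_1$, $S_1=\sigma_1$ and $S_2=-\tau_3\sigma_3$. Each of the pairs $(\tau_3,C)$ and $(S_1,S_2)$ is an anticommuting pair, and the two pairs commute with each other. Since $\tau_1=CS_1$ and $\tau_2\sigma_2=CS_2$,
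\begin{equation}
\mathcal H=k\tau_3-\tfrac\zeta2C+\big(\alpha+\tfrac{qc}2C\big)S_1+\big(\delta-\tfrac{\zeta s}2C\big)S_2 .
\end{equation}
In a basis where $C=\pm1$, the off-diagonal blocks equal $k$ and the diagonal ones are
\begin{equation}
\mathcal H_\pm=\mp\tfrac\zeta2+\vec v_\pm\cdot\vec S,\qquad \vec v_\pm=\Big(\frac{b\pm q}2\,c,\ \Big(\beta\mp\frac\zeta2\Big)s\Big).
\end{equation}
Therefore $\det(\Lambda-\mathcal H)=\det[(\Lambda-\mathcal H_+)(\Lambda-\mathcal H_-)-k^2]$. The four singlet frequencies are $\omega=\Lambda-\frac12$, where
\begin{equation}
\Big[\big(\Lambda+\tfrac\zeta2\big)^2-\vec v_+^{\,2}\Big]\Big[\big(\Lambda-\tfrac\zeta2\big)^2-\vec v_-^{\,2}\Big]-2k^2\Big[\Lambda^2-\tfrac{\zeta^2}4+\vec v_+\cdot\vec v_-\Big]+k^4=0 .\label{quartic}
\end{equation}
They are real, since $\mathcal H$ is Hermitian. Together with (\ref{wd}) they give eight fermionic oscillators for each $n$, with energies $|\omega|$. For MNa, (\ref{quartic}) is
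\begin{equation}
\big[\omega(\omega+\tfrac43)-k^2\big]\big[\omega(\omega+\tfrac23)-k^2\big]=\tfrac89s^2\big[\omega(\omega+\tfrac43)+2k^2\big].
\end{equation}

Supersymmetry gives a check that, unlike (\ref{einstein}), is sensitive to the relative signs of the fluxes. The two supercharges commute with the light-cone Hamiltonian and do not annihilate a massive state. There must then be a singlet oscillator with $k=\omega=0$, for every $\vartheta$. At $k=0$, one root of (\ref{quartic}) is
\begin{equation}
\omega_G=|\vec v_+|-\tfrac12(1+\zeta).
\end{equation}
It vanishes for all $\vartheta$ if $b+q=2\beta-\zeta=1+\zeta$. These conditions are equivalent to $b=1-2q/3$ and $\zeta=q/3$, which are precisely the BPS values (\ref{bps}).

For the softly broken solution we find instead
\begin{equation}
\omega_G=\tfrac12\Big[\sqrt{(1+b)^2+s^2(1-3b)(3-b)}-(1+b)\Big].\label{soft}
\end{equation}
Thus $|\omega_G|$ is the mass splitting between an annulon and its would-be superpartner. In the pp wave limit it appears only when there is momentum along the dual circle.

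\subsection{Stability and mass formula}

The conserved charges are the energy $E=i\partial_t$, the $SU(2)_2$ spin component $J=-\frac i2\partial_\xi$, and the integer $m$ defined by $-i\partial_\chi=mL^2/K$. For given $J$ and $m$, we choose $\vartheta$ so that the momentum along $z_2$ vanishes. Then (\ref{scaling}) gives
\begin{equation}
M_0=\sqrt{4J^2+\frac{m^2L^4}{K^2}},\qquad c=\frac{2J}{M_0},\qquad s=\frac{mL^2}{KM_0},\qquad k=\frac{nL^2}{M_0},\label{dict}
\end{equation}
and the light-cone Hamiltonian is $E-M_0$. In the limit, $p^+=M_0/L^2$ and $m/K$ are held fixed.

We call the wave linearly stable if no mode grows exponentially. For the $z$ modes, $\omega_{z,+}^2\geq0$ and
\begin{equation}
\omega_{z,+}^2\,\omega_{z,-}^2=k^2(k^2-4s^2).
\end{equation}
By (\ref{dict}), the growing $z$ modes are exactly those with $0<|n|<2|m|/K$.

The conserved energy density of the $y$ modes is proportional to
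\begin{equation}
\dot y^2+|y'+\delta I_3y|^2+(\mu^2-\delta^2)y^2 ,
\end{equation}
so they are stable if $\mu^2\geq\delta^2$. By (\ref{gap}), this always holds when $\kappa=0$. We conclude that, for MNa and for its softly broken version,
\begin{equation}
\text{the wave is linearly stable}\quad\Longleftrightarrow\quad|m|\leq K/2 .\label{BZ}
\end{equation}

For the supersymmetric solutions with $g_0>1$, (\ref{BZ}) still holds provided $\mu^2\geq\delta^2$, that is,
\begin{equation}
\tan^2\vartheta\geq\frac{3(1-q)(9+5q)}{2(9+q^2)}.
\end{equation}
If this fails and $s\neq0$, put $d=\sqrt{\delta^2-\mu^2}$. Then
\begin{equation}
\omega_{y,+}^2\,\omega_{y,-}^2=\big[k^2-(|\delta|+d)^2\big]\big[k^2-(|\delta|-d)^2\big]
\end{equation}
is negative on an interval of $k^2$. Any mode in that interval drives the string away from the tip.

When $J>0$, $|m|<K/2$ and $\mu^2>\delta^2$, all bosonic oscillators have positive energy, and the spectrum at spatial momentum $\vec P$ is
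\begin{equation}
E=M_0+\frac{\vec P^{\,2}}{2M_0}+E_0+\sum_{n,A}N_{n,A}\,|\omega_{n,A}|,\qquad \sum_{n,A}nN_{n,A}=0 .\label{mass}
\end{equation}
Here $A$ labels the sixteen branches and $E_0=\frac12\sum_n\big(\sum\omega_B-\sum|\omega_F|\big)$.

The sum defining $E_0$ converges. At large $|k|$, expanding (\ref{wz}) and (\ref{wy}), and using second order perturbation theory in $P$ for the fermions, gives
\begin{align}
\sum\omega_B&=8|k|+\frac{c^2-s^2+2(\mu^2+\alpha^2-\delta^2)}{|k|}+O(k^{-2}),\nonumber\\
\sum|\omega_F|&=8|k|+\frac{q^2c^2+\frac12\zeta^2(1+s^2)}{|k|}+O(k^{-2}).
\end{align}
The two numerators are equal by (\ref{einstein}).

For MNa, the energies at $n=0$ are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|}
\hline
modes & $SU(2)_D$ & $|\omega|$\\\hline\hline
$x_1,x_2,z_2$ & three singlets & $0$\\\hline
$z_1$ & singlet & $2c$\\\hline
$y$ & two doublets & $\frac16\big(\sqrt{1+44s^2}\pm c\big)$\\\hline
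fermions & two doublets & $\frac12(1\pm c)$\\\hline
fermions & four singlets & $0,\quad\frac43,\quad\frac13\big(\sqrt{1+8s^2}\pm1\big)$\\\hline
\end{tabular}
\end{center}
For $0<|s|<1$ there are three massless and five massive bosons, rather than the four and four listed in \cite{BN}.

\section{Superstrings in the Penrose limit of the non-Abelian T-dual}

\subsection{Penrose limit}

We now set $K=1$ and dualize the whole of $SU(2)_1$. Non-Abelian T-duals of these backgrounds were constructed in \cite{Macpherson}. With $\partial_\pm=\partial_\tau\pm\partial_\sigma$, the fiber part of the first order Lagrangian for (\ref{IIB}) is proportional to
\begin{equation}
G\,(e+\mathcal A)_+\cdot(e+\mathcal A)_-+V\cdot(\partial_+e_--\partial_-e_++2e_+\times e_-),\label{first}
\end{equation}
where $V\in\mathbb R^3$ is the dual coordinate. At $y=0$, the equations for $e_\pm$ give
\begin{equation}
e_\pm=\pm(1\pm2V\times)^{-1}\partial_\pm V .\label{frames}
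\end{equation}
With $r=2|V|$ and $D=1+r^2$, the dual of the tip $S^3$ is, in units of $L$,
\begin{equation}
ds_3^2=\frac14\Big(dr^2+\frac{r^2}Dd\Omega_2^2\Big),\qquad H=2\Big(1+\frac2D\Big){\rm vol}_3,\qquad e^{-2\tilde\Phi}\propto D .\label{cigar}
\end{equation}

For the Abelian dual, the analog of (\ref{frames}) is $e_\pm=(e_\perp)_\pm\pm\bn\,\partial_\pm\chi$. The geodesic of section 3 therefore has
\begin{equation}
e_\pm=c\,\bi_1\pm s\,\bn,\qquad \dot\bn=2c\,\bp,\qquad \dot\bp=-2c\,\bn .\label{currents}
\end{equation}
These are the currents of the type IIB circular string
\begin{equation}
U=e^{s\sigma\bi_3}\,e^{c\tau\bi_1}.\label{circ}
\end{equation}
Substitution shows that the same currents solve (\ref{frames}) for
\begin{equation}
V=su\,\bn-\frac c{2s}\,\bp,\qquad D=\frac{1+T^2}{s^2},\qquad T\equiv2s^2u ,\label{NAgeo}
\end{equation}
with $u=\tau$ and $0<s\leq1$. Since the currents are flat, this curve is a unit speed geodesic of (\ref{cigar}). Its angular momentum is $c/2$. The spheres in (\ref{cigar}) have radius less than $1/2$, so these are all the geodesics, up to rotations and shifts of $u$.

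We obtain the pp wave by comparison with (\ref{wave}), in three steps.

\emph{Terms with $y$.} The background is even in $y$, so $y$ does not mix with the other fields at quadratic order. Since (\ref{first}) is stationary in $e_\pm$, the quadratic terms in $y$ follow from evaluating it on the currents (\ref{currents}). The same is true for the Abelian dual. In the frame rotating with $R=e^{-cu\bi_1}$, the $y$ terms of the metric and $B$-field are therefore those of (\ref{wave}).

\emph{Terms with $\vec z$.} The mass matrix is given by the curvature in a parallel frame \cite{BBOP}. Take $z_1$ along $-\bi_1$, normal to the plane of the orbit. Take $z_2$ in that plane, with $(u,z_1,z_2)$ positively oriented. Reflection in the plane shows that this frame is parallel and that the mass matrix is diagonal. The sectional curvatures of (\ref{cigar}), for planes containing the radial direction and for planes tangent to $S^2$, are
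\begin{equation}
\mathcal K_{\rm rad}=\frac{12}{D^2},\qquad \mathcal K_{\rm tan}=\frac{4(D^2+D+1)}{D^2}.
\end{equation}
The squared tangential speed of (\ref{NAgeo}) is $c^2D/(D-1)$. Hence
\begin{equation}
m_2^2=\mathcal K_{\rm rad},\qquad m_1^2=\mathcal K_{\rm rad}+\frac{c^2D}{D-1}(\mathcal K_{\rm tan}-\mathcal K_{\rm rad})=\frac{12}{D^2}+4c^2\Big(1+\frac2D\Big).
\end{equation}

\emph{RR fields.} For either duality, $e_+$ and $e_-$ define two frames on the dual space. The bispinor $e^{\tilde\Phi}\slashed F$, with one index in each frame, equals the type IIB bispinor \cite{Hassan,ST}. On the geodesic, the Abelian frames send $\partial_{z_1}$ to $\bp$ and $\partial_{z_2}$ to $-s\bi_1\pm c\bn$. The non-Abelian frames (\ref{frames}) send the unit vector $\partial_{z_1}=-\sqrt D\,\bi_1$ to
\begin{equation}
\frac{\mp\bi_1+2V\times\bi_1}{\sqrt D}=\cos\Theta\;\bp\pm\sin\Theta\,(-s\bi_1\pm c\bn),\qquad \cot\Theta=T .
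\end{equation}
So the two frames differ from the Abelian ones by opposite rotations in the $\vec z$ plane. This replaces $\slashed f=\slashed f_1+\slashed f_3$ by $\mathcal S\slashed f\mathcal S$, with $\mathcal S=e^{\pm\Theta\gamma^{12}/2}$. Every term of $\slashed f$ anticommutes with $\gamma^{12}$, so $f_1$ and $f_3$ are unchanged. The Romans mass scales away.

The non-Abelian wave is thus (\ref{wave}), with $e^{-2\tilde\Phi}\propto D$ and the two replacements
\begin{equation}
4c^2z_1^2\to4c^2\Big(1+\frac2D\Big)z_1^2+\frac{12}{D^2}\vec z^{\,2},\qquad 2dz_1\wedge dz_2\to2\Big(1+\frac2D\Big)dz_1\wedge dz_2 .\label{NAwave}
\end{equation}
As a check, $R_{uu}+2\partial_u^2\tilde\Phi$ changes by $24/D^2+8c^2/D-\partial_u^2\log D=8/D+8/D^2$. This equals the change in $\frac12|h_2|^2$, so the field equation still holds.

\subsection{Exact mode functions}

The $x$ and $y$ modes are those of section 3. The $z$ modes obey
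\begin{equation}
\ddot{\vec z}+\Big[k^2+\frac{12}{D^2}+\Big(1+\frac2D\Big)\mathsf M\Big]\vec z=0,
\end{equation}
with the same \emph{constant} matrix $\mathsf M$ as in (\ref{M}). The system therefore decouples in a time independent basis. The component $\Psi$ with eigenvalue $\nu$ satisfies
\begin{equation}
\ddot\Psi+\Big[\omega^2+\frac{2\nu}D+\frac{12}{D^2}\Big]\Psi=0,\qquad \omega^2=k^2+\nu=\tfrac14\nu(\nu+4s^2).
\end{equation}
Put $\Psi=\phi(T)/\sqrt{1+T^2}$, $\Omega=\omega/2s^2$ and $\hat\nu=\nu/2s^2$, so that $4\Omega^2=\hat\nu(\hat\nu+2)$. The equation becomes
\begin{equation}
(1+T^2)(\phi_{TT}+\Omega^2\phi)-2T\phi_T+(\hat\nu+2)\phi=0 .
\end{equation}
For $\phi=(T+T_0)e^{-i\Omega T}$, the left side is $e^{-i\Omega T}$ times
\begin{equation}
(\hat\nu+2i\Omega T_0)\,T+(\hat\nu+2)T_0-2i\Omega .
\end{equation}
Both coefficients vanish for $T_0=i\hat\nu/2\Omega$. For $\omega\neq0$, a basis of solutions is then
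\begin{equation}
\Psi=\frac{2s^2\tau+i\nu/2\omega}{\sqrt{1+4s^4\tau^2}}\;e^{-i\omega\tau}\label{NAsol}
\end{equation}
and the same function with $\omega\to-\omega$. For $\omega=0$, a basis is $\phi=T,\ T^2-1$ if $\hat\nu=0$, and $\phi=1,\ T+T^3/3$ if $\hat\nu=-2$.

For the fermions, (\ref{NAwave}) only changes the shift $\frac12$ in (\ref{schr}) into $\frac12+\frac1D$. Since $\dot\Theta=-2/D$, the solutions are
\begin{equation}
\psi=e^{-i\Theta/2}\,\psi_{\rm Abelian}.\label{NAferm}
\end{equation}

For real $\omega\neq0$, each mode function tends to a constant phase times $e^{-i\omega\tau}$ at both $\tau\to-\infty$ and $\tau\to+\infty$. No term in $e^{+i\omega\tau}$ is generated. So the in and out frequencies both equal the Abelian ones, and the Bogoliubov coefficients for creating these modes vanish. A similar reflectionless behavior was found for a Penrose limit of NS5-branes in \cite{Sfetsos}.

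The space (\ref{cigar}) and the geodesic (\ref{NAgeo}) are also those used in \cite{INNSZ} for the non-Abelian T-dual of $AdS_5\times S^5$. Up to the normalization of $u$, (\ref{NAsol}) therefore solves the two coupled oscillators with ``flowing'' frequencies found there.

\section{Field theory and spin chain}

This section is an interpretation of the Abelian results. It assumes the circular quiver description of \cite{BN} and the standard orbifold dictionary \cite{MRV,Ideguchi}. Nothing in sections 2--4 depends on it.

\subsection{Orbifold field theory}

After the twist, the four scalars on the 5-branes form a $({\bf2},{\bf2})$ of $SU(2)_2\times SU(2)_D$. The harmonics on the wrapped $S^3$ have spins $(j,j)$ under $SU(2)_1\times SU(2)_D$. A singlet of $SU(2)_D$ arises only for $j=\frac12$, and this mode has the quantum numbers of $U$. We call its two components with $J=\frac12$ $\mathsf A$ and $\mathsf B$. They have opposite charges under $\mathbb Z_K$, so $\mathsf A$ links node $i$ to node $i+1$, and $\mathsf B$ links it back.

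A single trace of these fields is a closed walk on the quiver. It goes around $(n_{\mathsf A}-n_{\mathsf B})/K$ times. This number is the type IIB momentum along the fiber, and so the type IIA winding. The operator proposed as vacuum in \cite{BN} goes around once, and hence describes a wound IIA string. A null geodesic has no winding, so it requires $n_{\mathsf A}=n_{\mathsf B}=J$.

Fourier transforming over the starting node gives operators of the form
\begin{equation}
\mathcal O_{J,m}\sim\Tr\big[\Gamma^m(\mathsf A^J\mathsf B^J+\text{permutations})\big],\qquad \Gamma={\rm diag}\big(e^{2\pi il/K}\big),\quad l=1,\dots,K .
\end{equation}
They carry charge $m$ under the $\mathbb Z_K$ that rotates the quiver. This agrees with the string side: by (\ref{dict}), $sp^+=m/K$, so the string (\ref{circ}) closes up to $e^{2\pi m\bi_3/K}$ and lies in the $m$-th twisted sector. The free parameter of \cite{BN} is therefore
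\begin{equation}
\frac{J_1}{\tilde J_2}=\tan\vartheta=\frac{L^2}{2J}\,\frac mK .
\end{equation}
The quiver symmetry only measures $m$ modulo $K$. The criterion (\ref{BZ}) selects exactly one stable wave in each class, except at the edge of the zone, where $m=\pm K/2$ are both marginal.

\subsection{Spin chain}

Regard $\mathsf A$ and $\mathsf B$ as the two states of a spin, on a chain of $2J$ sites. The insertion of $\Gamma^m$ twists the boundary condition by a rotation of angle $4\pi m/K$ \cite{Ideguchi}. As an effective Hamiltonian we assume the ferromagnet $\mathsf g\sum_l(1-\mathsf P_{l,l+1})$, where $\mathsf P$ exchanges neighboring spins. At long wavelengths the spin is a unit vector $\mathbf S$. Its energy density is $\frac{\mathsf g}4(\partial_l\mathbf S)^2$, and it obeys $\dot{\mathbf S}=\mathsf g\,\mathbf S\times\partial_l^2\mathbf S$ \cite{Kruczenski}.

The string (\ref{circ}) corresponds to a spiral on the equator, with pitch $\Delta=2\pi m/(KJ)$. Linearizing around it gives $\omega^2=\mathsf g^2p^2(p^2-\Delta^2)$, with $p=\pi n/J$. The energy of the spiral and its frequencies are thus
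\begin{equation}
E_{\rm chain}=\frac{2\pi^2\mathsf g\,m^2}{K^2J},\qquad \omega_n=\frac{\pi^2\mathsf g}{J^2}\,|n|\sqrt{n^2-\frac{4m^2}{K^2}} .
\end{equation}
On the string side, expanding (\ref{dict}) and (\ref{wz}) for $J\gg L^2$ gives
\begin{equation}
M_0-2J\simeq\frac{L^4m^2}{4K^2J},\qquad \omega_{z,-}\simeq\frac{L^4}{8J^2}\,|n|\sqrt{n^2-\frac{4m^2}{K^2}} .
\end{equation}
The single choice $\mathsf g=L^4/8\pi^2$ matches both expressions, for all $n$ and all $m/K$. The chain also reproduces the threshold (\ref{BZ}). No special value of $J_1$ is needed.

\section{Discussion and conclusions}

We have found the complete superstring spectrum on the pp waves at the tip of the T-dual of MNa and of its smooth generalizations. The Einstein equation of the wave and the existence of a fermionic zero mode give two independent checks. Together they reproduce all four coefficients (\ref{bps}) of the supersymmetric family. For MNa, the momentum along the dual circle is momentum around the quiver, and linear stability restricts it to the first Brillouin zone. The non-Abelian T-dual gives a time dependent wave with the same asymptotic frequencies, and its geodesic is dual to the same type IIB string.

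We have not derived the effective chain or its coupling from the strongly coupled gauge theory. The chain accounts only for the classical energy and the branch $\omega_{z,-}$. The remaining frequencies, and the splitting (\ref{soft}), are predictions of the string theory. Since they vary continuously with $L^2m/(JK)$, they cannot follow from counting classical dimensions, and a field theory derivation would have to include interactions. Finally, (\ref{soft}) concerns explicit supersymmetry breaking, and the spontaneously broken phase remains to be studied.

\end{document}
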